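\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\g}{\mathsc{Greedy}}
\newcommand{\ban}{\mathsc{Banzhaf}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\rand}{\mathsc{Rand}}
\newcommand{\alg}{\mathsc{Alg}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Exact Approximation Thresholds for the Chamberlin-Courant and $s$-Borda Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of electing $k$ out of $m$ candidates from ranked ballots. Under the $s$-Borda rule, a voter pays the sum of the ranks of her $s$ favorite winners; the case $s=1$ is the Chamberlin-Courant (CC) rule. Munagala, Shen and Wang showed that $\rand=\frac{m+1}{k+1}$ is the best score an efficient algorithm can guarantee for CC. For large $s$ they achieved $3\,\opt+O(s^{3/2}\log s)\cdot\rand$, and conjectured that $\Omega(s^{3/2})\cdot\rand$ is unavoidable.

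We prove this conjecture, and find the exact threshold for every $s$. We give a deterministic polynomial-time algorithm with score at most $\opt+c_s\cdot\rand$, where $c_s\le s^{3/2}$ is an explicit constant. For every fixed $s$, lowering $c_s$ is $\np$-hard even when $\opt$ is bounded. The same algorithm is a $\big(1-\frac{c_s}{s(k+1)}\big)$-approximation for the satisfaction version, where $c_s$ is again optimal. We also determine the whole trade-off between the optimum and the efficiently achievable score, for every fixed non-increasing weighting of a voter's top $s$ winners.

For the CC rule itself, we show that it is $\np$-hard to distinguish $\opt\le 1+o(1)$ from $\opt\ge(1-o(1))\cdot\rand$. Finally, we improve the guarantee of the greedy algorithm from $1-\frac{2}{k+1}$ to $1-\frac{1.994}{k+1}$, so the constant $2$ is not tight, and we raise the lower bound on its worst-case score from $1.962\cdot\rand$ to $1.976\cdot\rand$.
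\end{abstract}

\section{Introduction}
A multiwinner election turns the preferences of many voters into one committee of a prescribed size. When the committee is meant to represent the electorate, a natural measure of its quality, going back to Chamberlin and Courant~\cite{CC}, is how highly each voter ranks the members she likes most.

Let $\V$ be a set of $n$ voters and $\C$ a set of $m$ candidates. Voter $v$ gives candidate $c$ the rank $r_v(c)\in\{1,\dots,m\}$, where $1$ is best. For $s\le k$, the \emph{$s$-Borda score} of a committee $T$ of size $k$ is
\[
r_\V(T)=\frac1n\sum_{v\in\V}\ \min_{Q\subseteq T,\,|Q|=s}\ \sum_{c\in Q}r_v(c),
\]
and $\opt$ denotes its minimum. The \emph{maximization version} has the objective $s(m+1)-r_\V(T)$. A uniformly random committee has expected score $\frac{s(s+1)}2\cdot\rand$, where $\rand=\frac{m+1}{k+1}$.

Munagala, Shen and Wang~\cite{MSW} proved that for $s=1$, efficient algorithms cannot significantly beat a random committee, even when $\opt$ is much smaller. They left the corresponding threshold open for every $s\ge2$. Our main result, Theorem~\ref{thm:main}, determines it for all $s$. We begin with our improvements for $s=1$.

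\subsection{Results for $1$-Borda Score (Chamberlin-Courant Rule)}

\paragraph{The \g{} Algorithm.} \g{} starts from the empty set and, $k$ times, adds a candidate that lowers the score the most. For $s=1$, it is shown in~\cite{MSW} that $\g\le2\cdot\rand$, which gives a $\big(1-\frac2{k+1}\big)$-approximation for maximization, and that $\g>1.962\cdot\rand$ on some instances. In Section~\ref{sec:greedy} we show that neither constant is the right one.

\begin{theorem}\label{thm:greedy}
For all $s\le k\le m$, we have $\g\le s^2\big(1+1.994\cdot\frac m{k+1}\big)$. In particular, \g{} is a $\big(1-\frac{1.994}{k+1}\big)$-approximation for the maximization version of $1$-Borda. There are $1$-Borda instances, with $\rand$ arbitrarily large, on which $\g>1.976\cdot\rand$.
\end{theorem}

For every $s$, this also improves the bound $2s^2\cdot\rand$ of~\cite{MSW} once $\rand\ge167$.

\paragraph{Optimal Hardness.} The \ban{} algorithm~\cite{FLPT} has score at most $\rand$~\cite{MSW}. The hardness theorem of~\cite{MSW} says that, unless $\mathsf{ZPP}=\np$, instances with $\opt\ge(1-o(1))\cdot\rand$ cannot be efficiently told apart from those with $\opt\le\rand^\delta$, or from those with $\opt\le k^{-\alpha}\cdot\rand$. In Section~\ref{sec:cc} we widen this gap to the whole range of $\opt$, using a deterministic reduction.

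\begin{theorem}\label{thm:cc}
For $1$-Borda, it is $\np$-hard to distinguish $\opt\le1+o(1)$ from $\opt\ge(1-o(1))\cdot\rand$, where $o(1)\to0$ as $k\to\infty$. This holds even if $\rand\ge k^\alpha$, for any fixed integer $\alpha\ge1$.
\end{theorem}

Since $\opt\ge1$, \ban{} approximates the minimum score within the factor $\rand$. By Theorem~\ref{thm:cc}, this factor is asymptotically optimal, including its leading constant, unless $\p=\np$.

\subsection{Results for $s$-Borda Score}

\paragraph{The Optimal Benchmark.} For $s=\omega(1)$, $k=\omega(s^{3/2})$ and $m=\omega(k)$, the LP rounding algorithm of~\cite{MSW} has expected score at most $3\,\opt+O(s^{3/2}\log s)\cdot\rand$. That paper conjectures a lower bound of $\Omega(s^{3/2})\cdot\rand$ for polynomial-time algorithms. Define
\begin{equation}\label{eq:cs}
c_s=\min_{0\le\lambda<s}\ \frac{s}{s-\lambda}\sum_{i=0}^{s-1}\binom{s-i+1}{2}\frac{e^{-\lambda}\lambda^i}{i!}.
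\end{equation}
For example, $c_1=1$, $c_2\approx2.82$ and $c_3\approx5.17$. We will see that $c_s\le s^{3/2}$, and that $c_s/s^{3/2}$ tends to a constant close to $0.952$.

\begin{theorem}\label{thm:main}
The following hold for the $s$-Borda score.
\begin{enumerate}
\item There is a deterministic polynomial-time algorithm that, for all $s\le k\le m$, has score
\[
\alg\le\opt+c_s\cdot\rand,
\]
and is a $\big(1-\frac{c_s}{s(k+1)}\big)$-approximation for the maximization version.
\item For all fixed integers $s,\alpha\ge1$ and every $\delta>0$, there is a constant $K$ such that it is $\np$-hard to distinguish $\opt\le K$ from $\opt\ge(c_s-\delta)\cdot\rand$. This holds even if $k$ is arbitrarily large and $\rand\ge k^\alpha$.
\end{enumerate}
\end{theorem}

Thus, unless $\p=\np$, the constant $c_s$ cannot be lowered in either guarantee, for any $s$. In the first guarantee this remains true if the term $\opt$ is replaced by any increasing function of $\opt$. For maximization, our ratio is at least $1-\frac{\sqrt s}{k+1}$. The bounds in~\cite{MSW} give $1-\frac{2s}{k+1}$ for \g{} and $1-\frac{s+1}{2(k+1)}$ for \ban{}.

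\paragraph{The Full Trade-off and Weighted Rules.} One can ask for the best achievable score at each value of $\opt/\rand$. One can also ask, as in~\cite{MSW}, about rules that weight a voter's representatives unequally. Fix rational weights $1=w_1\ge\dots\ge w_s>0$. In the \emph{$w$-Borda score}, the rank of a voter's $j^{\text{th}}$ favorite winner is multiplied by $w_j$. Let
\[
g(i)=\sum_{j>i}w_j,\qquad \varphi(x)=\E g(\Poi(x)).
\]
For a vector $t$ with $0\le t_1\le\dots\le t_s$, let $\nu_t(x)=|\{j:t_j\le x\}|$, and put
\[
J(\varepsilon,t)=\int_0^\infty\varphi\big((1-\varepsilon)\nu_t(x)+\varepsilon x\big)\dd x,
\qquad
F_w(\rho)=\sup_{t:\ w\cdot t\le\rho}\ \inf_{0<\varepsilon\le1}J(\varepsilon,t).
\]

\begin{theorem}\label{thm:curve}
The following hold for the $w$-Borda score.
\begin{enumerate}
\item There is a deterministic polynomial-time algorithm with
\[
\alg\le\Big(1+\frac1k\Big)\,F_w\Big(\frac{\opt}{\rand}\Big)\cdot\rand+s+1.
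\]
\item For all fixed $w$, $\rho\ge0$, $\delta>0$ and integer $\alpha\ge1$, there is a constant $K$ such that it is $\np$-hard to distinguish $\opt\le\rho\cdot\rand+K$ from $\opt\ge(F_w(\rho)-\delta)\cdot\rand$. This holds even if $k$ is arbitrarily large and $\rand\ge k^\alpha$.
\end{enumerate}
\end{theorem}

For $s$-Borda we have $F_w(0)=c_s$, and Eq.~\eqref{eq:explicit} gives the whole curve as a minimum over one variable. The algorithm is in Section~\ref{sec:alg} and the reduction is in Section~\ref{sec:hard}.

\subsection{Related Work}
Lu and Boutilier~\cite{LB} analyzed \g{} through submodularity. Skowron, Faliszewski and Slinko~\cite{SFS} gave an approximation scheme for the maximization version of $1$-Borda, and ruled out constant factors for minimization. The $w$-Borda rules are among the ordered weighted average rules of~\cite{SFL}. The best previous bounds that we know for our problems are those of~\cite{MSW}. We use three ideas from that paper: the averaging bound on the progress of \g{}, the division of hard instances into critical and dummy candidates, and the mixing of a fractional solution with a uniformly random one.

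Poisson distributions also govern the approximability of multi-coverage~\cite{BFGG}, Thiele rules~\cite{DMMS} and concave coverage~\cite{BFF}. These papers combine convex-order comparisons with extensions of Feige's reduction~\cite{Feige}, and we follow them in both respects. Their ratios are constants below $1$, whereas with Borda scores the ratio tends to $1$ and the question concerns the term of order $1/k$.

Optimizing the expected value of a rounded solution directly is the convex rounding idea of Dughmi, Roughgarden and Yan~\cite{DRY}; Dughmi~\cite{Dughmi} used it with $k$ independent draws. Our rounding step is a deterministic form of ordered pivotal sampling~\cite{DT}, whose variance was compared with that of independent draws in~\cite{CR}. Finally, our analysis of \g{} uses that a candidate chosen late was not preferable earlier. Constraints of this kind are familiar from factor-revealing programs for facility location~\cite{JMMSV}.

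\section{Preliminaries}
The $s$-Borda score is the case $w=(1,\dots,1)$, where $g(i)=(s-i)^+$. For every $w$, the function $g$ is convex and non-increasing, takes values in $[0,s]$, and vanishes from $s$ on. We extend it linearly between integers. If $|T|<s$, each missing representative is given rank $m+1$.

Let $A_{v,r}$ be the set of the top $r$ candidates of voter $v$. Her $j^{\text{th}}$ smallest rank in $T$ equals $1+|\{r\in[m]:|T\cap A_{v,r}|<j\}|$. Therefore
\begin{equation}\label{eq:prefix}
r_\V(T)=g(0)+\frac1n\sum_{v\in\V}\sum_{r=1}^m g(|T\cap A_{v,r}|).
\end{equation}
We also use this formula for multisets, counting with multiplicity. The \emph{gain} of $c\notin T$ is $r_\V(T)-r_\V(T\cup\{c\})$. By convexity of $g$, it does not increase as $T$ grows.

Let $S$ be a sum of $k$ independent Bernoulli variables with means $p_1,\dots,p_k$ and total mean $\mu$. Hoeffding's comparison theorem~\cite{Hoeffding} and its Poisson limit state that, for convex $f$,
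\begin{equation}\label{eq:cx}
\E f(S)\le\E f(\Bin(k,\mu/k))\le\E f(\Poi(\mu)).
\end{equation}
Le Cam's inequality~\cite{LeCam} states that the total variation distance between $S$ and $\Poi(\mu)$ is at most $\sum_ip_i^2$.

We write
\[
\psi(x)=\E g(\Bin(k,x/k))\quad(0\le x\le k),\qquad G(i)=\sum_{j\ge i}g(j),\qquad \Phi(x)=\E G(\Poi(x)).
\]
With $\partial f(i)=f(i+1)-f(i)$, direct differentiation gives
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm dp}\E f(\Bin(k,p))=k\E\partial f(\Bin(k-1,p)),\qquad
\frac{\mathrm d}{\mathrm dx}\E f(\Poi(x))=\E\partial f(\Poi(x)).
\end{equation}
Hence $\psi$ and $\varphi$ are convex and non-increasing, and $\Phi(x)=\int_x^\infty\varphi$. By Eq.~\eqref{eq:cx}, $\psi\le\varphi$. For $s$-Borda, $G(i)=\binom{s-i+1}2$ when $i\le s$, so Eq.~\eqref{eq:cs} reads
\begin{equation}\label{eq:cs2}
c_s=\min_{0<\varepsilon\le1}\frac{\Phi((1-\varepsilon)s)}{\varepsilon}=F_w(0).
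\end{equation}

\section{Analysis of \g{}}\label{sec:greedy}
This section proves Theorem~\ref{thm:greedy}. Let $T_j=\{c_1,\dots,c_j\}$ consist of the first $j$ choices of \g{}.

\subsection{Upper Bound}
The constant $2$ could be tight only if nearly all voters had nearly equal costs throughout the run. This would force each voter's cost to fall in many small steps. However, a candidate that offers a small step to many voters would have offered a large step to the same voters earlier, and \g{} would have taken it then. We now quantify this conflict.

\paragraph{Slots.} Give each voter $s$ \emph{slots}, each initially holding $m+1$. If $r_v(c_j)$ is below the largest value in the slots of $v$, then at step $j$ it overwrites one slot holding that value. The slots of a voter always sum to her cost. In this subsection, $\E$ averages over all $ns$ slots. For a slot holding $R$ after step $j$, let $z(j)=(R-s)^+/(sm)\in[0,1]$. Define
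\[
X_j=\frac{r_\V(T_j)-s^2}{s^2m}\le\E z(j),\qquad \Delta_j=X_{j-1}-X_j.
\]
Then $\Delta_1\ge\dots\ge\Delta_k$, and our goal is to show $(k+1)X_k\le1.994$.

\begin{lemma}\label{lem:constraints}
For $0\le i<j\le k$, we have
\[
\text{\rm(a)}\ \ \E z(i)^2\le2\Delta_{i+1},\qquad
\text{\rm(b)}\ \ \E\big[\mathbf 1\{\text{the slot changes at step }j\}\,(z(i)-z(j))\big]\le\Delta_{i+1}.
\]
\end{lemma}
\begin{proof}
Every candidate has gain at most $s^2m\Delta_{i+1}$ with respect to $T_i$. Let $R_v\ge s$ be the largest value in the slots of $v$ after step $i$. At least $R_v-s$ candidates outside $T_i$ have rank smaller than $R_v$, and they lower the cost of $v$ by distinct positive integers. So the gains of all candidates sum to at least $\frac1{2n}\sum_v(R_v-s)^2\ge\frac12s^2m^2\E z(i)^2$. This gives (a).

For (b), at most one slot of each voter changes at step $j$. If one does, adding $c_j$ to $T_i$ lowers the cost of that voter by at least $sm\,(z(i)-z(j))$. So the gain of $c_j$ with respect to $T_i$ is at least $s^2m$ times the left side of (b).
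\end{proof}

\paragraph{Rescaling Time.} Suppose for contradiction that $(k+1)X_k>1.994$. Then $\Delta_k>0$ by (a). Also $k\Delta_k\le1-X_k$, which gives $\Delta_k\le\frac12$ for every $k\ge1$. Set
\[
a=\sqrt{2\Delta_k}\le1,\qquad \kappa=\frac{(k+1)a}2,\qquad u_0=0,\qquad u_j=\sqrt{\Delta_k/\Delta_j}.
\]
Thus $u_0<u_1\le\dots\le u_k=1$. For each slot and each $u\in(u_j,u_{j+1}]$, let $x(u)=z(j)/a$. This is a non-increasing step function on $(0,1]$. Define
\[
f(u)=u\,x(u),\qquad D(u)=u\,\big(x(u/2)-x(u)\big)=2f(u/2)-f(u)\ge0.
\]
By (a), $\E f(u)^2\le1$, and hence $\E f(u)\le1$. Let $\av{\cdot}$ denote the average over the slots and over uniform $u\in(0,1]$. Put $P=\av{(1-f)^2}$ and $d=\av D$.

\begin{lemma}\label{lem:small}
We have $\max(1,\kappa)^2P<0.00301$, $\ d>0.99$, and $\av{D^2}\le d^2+15P$.
\end{lemma}
\begin{proof}
Let $b=2-\kappa-0.997/\kappa\le2-2\sqrt{0.997}<0.00301$. Summing by parts,
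\[
2\av f\ge\frac1a\sum_{j=0}^{k-1}X_j(u_{j+1}^2-u_j^2)=\frac{X_k+k\Delta_k}a>\frac{0.997}\kappa+\kappa-\frac a2=2-b-\frac a2.
\]
Using $f(u)\le u/a$ on $(0,a]$, we also get $\av f\le1-a/2$ and $\av{f^2}\le1-2a/3$. It follows that $a/2<b$, that $\av f>1-b$, and that $P=1-2\av f+\av{f^2}<b$. If $\kappa=1+\xi$ with $\xi\ge0$, then
\[
\kappa^2b=(1+\xi)(0.003-\xi^2)\le0.003+0.003\xi-\xi^2<0.00301.
\]
This proves the first claim.

Write $e=1-f$, so that $D(u)=1-2e(u/2)+e(u)$. Since $\E e(u)\ge0$ for all $u$, we have $\av{e(u/2)}\le2\av e$. Thus $d\ge1-3\av e>1-3b>0.99$. Finally, $\av{e(u/2)^2}\le2P$, so
\[
\av{D^2}-d^2\le\av{(D-1)^2}\le(2\sqrt2+1)^2P\le15P.\qedhere
\]
\end{proof}

The next lemma uses (b) to bound $P$ from below.

\begin{lemma}\label{lem:large}
We have $d^4\le12\,(4\kappa+d)^2\av{D^2}P$.
\end{lemma}
\begin{proof}
Given $j\in[k]$, let $i<j$ satisfy $u_j/2\in(u_i,u_{i+1}]$. Then $\Delta_{i+1}\le4\Delta_k/u_j^2$. Multiply (b) by $u_j^2/a$ and sum over $j$ to obtain
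\begin{equation}\label{eq:jumps}
\E\sum_{j:\text{ the slot changes at step }j}u_j^2\Big(x(u_j/2)-\frac{z(j)}a\Big)\le\frac{4k\Delta_k}a\le4\kappa.
\end{equation}
All terms on the left are non-negative.

Fix a slot. The points $u_j$ at which it changes cut $(0,1]$ into intervals. On each such interval $I=(\ell,\ell']$, the function $x$ has a constant value $x_I$. On $I$, define
\[
p=\frac{\ell'-\ell}{\ell'+\ell},\qquad \sigma=\frac p{\sqrt{3+p^2}}.
\]
The minimum over $x\in\mathbb R$ of the average of $(1-xu)^2$ on $I$ is $1-\frac1{1+p^2/3}=\sigma^2$. Hence $\av{\sigma^2}\le P$.

Suppose $\ell>0$. The last step $j$ with $u_j=\ell$ at which the slot changes contributes $\ell^2(x(\ell/2)-x_I)$ to Eq.~\eqref{eq:jumps}. Since $D(u)\le u\,(x(\ell/2)-x_I)$ on $I$, this contribution is at least
\[
\frac{2\ell^2}{\ell'^2-\ell^2}\int_ID=\frac{(1-p)^2}{2p}\int_ID.
\]
If $\ell=0$, the right side is zero. Therefore $\av{D\,(1-p)^2/(2p)}\le4\kappa$. Next,
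\[
\frac{(1-p)^2}{2p}+1=\frac{1+p^2}{2p}\ge\frac{\sqrt{1+p^2/3}}{2p}=\frac1{\sqrt{12}\,\sigma},
\]
so $\av{D/\sigma}\le\sqrt{12}\,(4\kappa+d)$. Two applications of the Cauchy-Schwarz inequality give
\[
d^2\le\av{D/\sigma}\av{D\sigma}\le\sqrt{12}\,(4\kappa+d)\sqrt{\av{D^2}P}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large} yield the contradiction
\[
1\le12P\Big(\frac{4\kappa}d+1\Big)^2\Big(1+\frac{15P}{d^2}\Big)\le\frac{300\cdot0.00301}{0.99^2}\Big(1+\frac{15\cdot0.00301}{0.99^2}\Big)<0.97.
\]
This proves the upper bound. For $s=1$, the maximization objective of \g{} is therefore at least $m\big(1-\frac{1.994}{k+1}\big)$, while no committee exceeds $m$.

\subsection{Lower Bound}
In the spiral construction of~\cite{MSW}, the rank of every voter's representative repeatedly shrinks by the golden ratio. We superimpose two spirals with smaller ratios, and let each candidate serve both.

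\paragraph{Construction.} Let $\beta=1.12$ and $\tau=\beta^{1/N}$. We choose a large integer $N$, then a large number $H$ of rounds, then a small $\varepsilon>0$, and finally a large $m$. \emph{Position} $x$ means rank $\lceil xm\rceil$.

Two thirds of the voters have period $p=3N$, and the others have period $p=4N$. Within each class, the voters are divided equally among the phases $\theta\in\{0,\dots,p-1\}$. For $0\le j\le H$, a voter has the target position
\[
x(j)=A_p\,\mu_j\,\tau^{(j-\theta)\bmod p},\qquad\text{where }\mu_j=\varepsilon\tau^{-j}\text{ and }A_p^{-1}=\frac1p\sum_{b=0}^{p-1}\tau^b.
\]
The target drops by the factor $\tau^p$ in the rounds $j\equiv\theta\pmod p$, and is unchanged in the other rounds. Its mean in each class is $\mu_j$. Its mean square over all voters is $M\mu_j^2$, where $M$ depends only on $N$. As $N\to\infty$, the ratio of mean square to squared mean in a class tends to $\frac L2\coth\frac L2\le1+\frac{L^2}{12}$, where $L=\ln\tau^p$. So for large $N$,
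\begin{equation}\label{eq:M}
M\tau<1.01214,\qquad\text{because}\qquad 1+\Big(\frac23\cdot9+\frac13\cdot16\Big)\frac{\ln^2\beta}{12}<1.01213.
\end{equation}

Let $\lambda_j=M\mu_{j-1}^2/2$, and let $K_j$ be the largest integer strictly below $(\mu_{j-1}-\mu_j)/\lambda_j$. There is one initial critical candidate, which every voter places at her position $x(0)$. Each round $j\in[H]$ has $K_j$ further critical candidates. For each period, the voters whose target drops in round $j$ are split equally among these candidates, and each places her assigned candidate at position $x(j)$. We replicate voters to make the splits exact. A voter ranks all other critical candidates last. The remaining ranks are filled by dummy candidates, and each voter is copied once for every ordering of the dummies. Let $k=1+\sum_jK_j$.

\paragraph{The Run of \g{}.} We compute gains in units of $m$, in the limit $m\to\infty$. The comparisons below are strict, so they hold for large finite $m$. \g{} first takes the initial candidate, whose mean position is $\varepsilon$; every other candidate has mean position at least $\frac12$.

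Suppose \g{} has taken exactly the critical candidates that precede round $j$. The candidates of round $j$ serve disjoint sets of voters. So each keeps the gain $(\mu_{j-1}-\mu_j)/K_j>\lambda_j$ while the others are taken. A dummy lowers a position $x$ by $x^2/2$ on average, so its gain is at most $\lambda_j$.

Now consider a candidate of round $j+\ell$, where $\ell\ge1$. At its own round, its gain would be $(1+O(\varepsilon))\lambda_j\tau^{-2\ell}$, split between the two classes in the ratio $2:1$. Each of its voters of period $p$ has $\lfloor\ell/p\rfloor$ further drops in rounds $j,\dots,j+\ell-1$, and each drop is $\tau^p$ times the next. With $i=\lfloor\ell/N\rfloor$, its current gain is thus at most
\[
(1+O(\varepsilon))\,\lambda_j\tau^{-2\ell}S_i,\qquad\text{where }S_i=\frac23\sum_{0\le b\le i/3}\beta^{3b}+\frac13\sum_{0\le b\le i/4}\beta^{4b}.
\]
We claim that $S_i<\tau^{2\ell}$. For $i\le2$ we have $S_i=1$. For larger $i$, it suffices to show $S_i<\beta^{2i}$. The table covers all $i<12$ at which $S_i$ increases.
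\[
\begin{array}{c|ccccc}
i&3&4&6&8&9\\\hline
S_i\text{ is less than}&1.94&2.462&3.78&4.61&6.46\\
\beta^{2i}\text{ is more than}&1.97&2.475&3.89&6.13&7.68
\end{array}
\]
For $i\ge12$, we have $S_i<\beta^i/(1-\beta^{-3})<3.5\,\beta^i<\beta^{2i}$. Hence, for small $\varepsilon$, \g{} takes all of round $j$ next.

By induction, \g{} takes exactly the critical candidates, and ends with mean position $\mu_H$. As $\varepsilon\to0$, we have $K_j\mu_j\to2(\tau-1)/(M\tau^2)$, and so $k\mu_H\to2(1-\tau^{-H})/(M\tau)$. By Eq.~\eqref{eq:M}, this exceeds $1.976$ for large $H$. This completes the proof of Theorem~\ref{thm:greedy}.

\section{Hardness of $1$-Borda}\label{sec:cc}
We reduce from three-dimensional matching, in the following form.

\begin{lemma}[\cite{Petrank}; see also Theorem 2.2 of~\cite{OR}]\label{lem:3dm}
There is a constant $\gamma\in(0,1)$ for which the following is $\np$-hard. Given a family of triples on $3q$ points, with each point in at most three triples, distinguish whether it contains $q$ disjoint triples or at most $(1-\gamma)q$ disjoint triples.
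\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By taking disjoint copies, we may assume that $q$ is large. Set
\[
P=\lfloor(\log_2q)^{1/4}\rfloor,\qquad k=Pq,\qquad B=\lceil q/P\rceil,\qquad Q=P^3,\qquad W=k^\alpha.
\]
Add $k-q$ disjoint triples on new points, so that there are $3k$ points. The triples are the critical candidates. There are also $M=BQW\ge PkW$ dummies, divided into $B$ groups. Each group consists of $Q$ blocks of $W$ dummies. Thus $\rand=(1+o(1))M/k\ge k^\alpha$.

There is one voter for each choice of a point, a group, and an ordering of the blocks of that group. She ranks first the triples containing her point, then the blocks of her group in her order, and then all other candidates. Since $Q!\le q$ for large $q$, the construction takes polynomial time.

In the ``YES'' case, elect $k$ disjoint triples. Voters of new points pay $1$, and the others pay at most $3$. So $\opt\le1+2/P$.

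In the ``NO'' case, consider a committee with $d$ dummies and $k-d$ triples, and let $u$ points be uncovered by these triples. The triples have $3(k-d)$ incidences with $3k-u$ points. Hence $u\ge3d$, and deleting at most $u-3d$ triples leaves a disjoint family. So $k-d-(u-3d)\le k-\gamma q$, which gives $u\ge\gamma q$. The uncovered fraction is therefore at least $d^*/k$, where $d^*=\max(d,\gamma q/3)$.

If the committee has $d_b$ members in group $b$, the first block containing one has average index at least $\frac{Q+1}{d_b+1}$ over the orderings. Here the index is $Q+1$ if there is no such block. By Jensen's inequality over $b$, the voters of an uncovered point pay on average at least
\[
W\Big(\frac Q{d/B+1}-1\Big)=\frac M{d+B}-W.
\]
Since $B=o(d^*)$ and $W=o(M/k)$, the score is at least $\frac{d^*}k\cdot\frac M{d^*+B}-W=(1-o(1))\cdot\rand$.
\end{proof}

\section{An Optimal Deterministic Algorithm for $s$-Borda}\label{sec:alg}
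Assume $k<m$, as otherwise there is only one committee. A \emph{fractional committee} is a vector $y\in[0,1]^\C$ whose entries sum to $k$. Write $y(A)=\sum_{c\in A}y_c$, and define
\[
\Psi(y)=g(0)+\frac1n\sum_{v\in\V}\sum_{r=1}^m\psi(y(A_{v,r})).
\]
This is the expected score of the multiset formed by $k$ independent draws from $y/k$. The algorithm has two steps.
\begin{enumerate}
\item Find a fractional committee $y$ that minimizes $\Psi$ up to the additive error $\eta=m^{-2}6^{-m^2}$.
\item Round $y$ to a committee $T$ with $r_\V(T)\le\Psi(y)$.
\end{enumerate}
The function $\Psi$ is an explicit polynomial with rational coefficients, and it is convex on the polytope of fractional committees. Since $\log(1/\eta)$ is polynomial, the ellipsoid method performs Step 1 in polynomial time~\cite{GLS}.

\subsection{Rounding}
For $s>1$, a repeated candidate is counted more than once in Eq.~\eqref{eq:prefix}. Step 2 must avoid repetitions at no cost.

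\begin{lemma}\label{lem:round}
Given a rational fractional committee $y$, a set $T$ of $k$ distinct candidates with $r_\V(T)\le\Psi(y)$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
A \emph{layout} is a partition of $[0,k)$ into intervals of length at most $1$, labeled by distinct candidates. For each \emph{cell} $[i-1,i)$ independently, draw the label of a uniform point of the cell. The \emph{value} of the layout is the expected score of the resulting multiset. Each count in Eq.~\eqref{eq:prefix} is a sum of $k$ independent Bernoulli variables, so the value can be computed by dynamic programming.

Start with an interval of length $y_c$ for each $c$. By Eq.~\eqref{eq:cx}, the value is at most $\Psi(y)$. Going from left to right, we turn each cell into a single interval without increasing the value. The final labels form $T$.

Suppose the cells before cell $i$ are done. The value is linear in the distribution of draw $i$. So we can merge all intervals contained in cell $i$ into one, carrying the best of their labels. Call this label $b$, and let $x_0$ be the merged length. If $x_0=1$, the cell is done. Otherwise the next interval, labeled $c$, covers the rest of cell $i$ and a piece of cell $i+1$ of length $\beta$, where $0<\beta\le x_0$. Consider two new layouts:
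\begin{enumerate}
\item[(i)] $b$ receives all of cell $i$, and $c$ keeps the piece of cell $i+1$;
\item[(ii)] $c$ receives all of cell $i$, and $b$ receives the piece of cell $i+1$.
\end{enumerate}
Let $\Gamma(x)$ be the expected score if draw $i$ is $b$ with probability $x$ and $c$ otherwise, and the other draws are unchanged. The current value is $\Gamma(x_0)$, and layout (i) has value $\Gamma(1)$.

We claim that layout (ii) has value at most $\Gamma(\beta)$. Let $S(\cdot,\cdot)$ be the expected score given draws $i$ and $i+1$, which is symmetric in its arguments. Let $o$ be the label of a uniform point in the rest of cell $i+1$. Expanding, $\Gamma(\beta)$ minus the value of (ii) equals
\[
\beta(1-\beta)\,\E_o\big[S(b,o)+S(c,c)-S(b,c)-S(c,o)\big].
\]
Fix a set $A_{v,r}$, and let $Z$ be the number of other draws in it. Its contribution to the bracket is zero unless it separates $c$ from both $b$ and $o$. In that case the contribution is $\frac1n\big(g(Z)+g(Z+2)-2g(Z+1)\big)\ge0$. This proves the claim.

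Since $\Gamma$ is affine and $\beta\le x_0\le1$, the better of (i) and (ii) has value at most $\Gamma(x_0)$. All endpoints remain integers or original endpoints, so the procedure takes polynomial time.
\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:main}(1)}
Let $T^*$ be an optimal committee, and let $N_{v,r}=|T^*\cap A_{v,r}|$. For any $\varepsilon\in(0,1]$, the vector $(1-\varepsilon)\mathbf 1_{T^*}+\varepsilon\frac km\mathbf 1$ is a fractional committee. Hence, for every $w$,
\begin{equation}\label{eq:mix}
\alg\le\eta+g(0)+\frac1n\sum_{v\in\V}\sum_{r=1}^m\psi\Big((1-\varepsilon)N_{v,r}+\frac{\varepsilon rk}m\Big).
\end{equation}
In this subsection the score is $s$-Borda, and $\varepsilon$ attains the minimum in Eq.~\eqref{eq:cs2}. For real $r\in[0,m]$, let $H(r)=\psi\big((1-\varepsilon)s+\varepsilon rk/m\big)$.

\begin{lemma}\label{lem:H}
We have $\sum_{r=1}^mH(r)\le c_s\cdot\frac m{k+1}-m\eta$.
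\end{lemma}
\begin{proof}
Let $p_0=(1-\varepsilon)s/k$. By Eq.~\eqref{eq:diff}, the derivative of $\E G(\Bin(k+1,p))$ is $-(k+1)\psi(kp)$. Since $G$ is convex, Eq.~\eqref{eq:cx} gives
\[
\int_0^mH\le\frac m\varepsilon\int_{p_0}^1\psi(kp)\dd p=\frac{m\E G(\Bin(k+1,p_0))}{\varepsilon(k+1)}\le\frac{m\,\Phi((k+1)p_0)}{\varepsilon(k+1)}\le c_s\cdot\frac m{k+1}.
\]
It remains to account for $m\eta$. As $H$ is convex and non-increasing, the integral exceeds the sum by at least $|H'(1)|/2$. We have $p_0+\varepsilon/m\le1-\varepsilon/2$, so
\[
\frac{|H'(1)|}2=\frac{\varepsilon k}{2m}\Pr\big[\Bin(k-1,p_0+\varepsilon/m)<s\big]\ge\frac{(\varepsilon/2)^k}m.
\]
Finally, $\Phi(0)\ge c_s\ge e^{-s}\Phi(0)/\varepsilon$ implies $\varepsilon\ge e^{-s}$. So $(\varepsilon/2)^k/m\ge6^{-m^2}/m=m\eta$.
\end{proof}

Let $q_{v,r}=\min(N_{v,r},s)/s$. Since $\psi$ is convex, non-increasing and at most $s$,
\[
\psi\Big((1-\varepsilon)N_{v,r}+\frac{\varepsilon rk}m\Big)\le(1-q_{v,r})\,\psi\Big(\frac{\varepsilon rk}m\Big)+q_{v,r}H(r)\le g(N_{v,r})+q_{v,r}H(r).
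\]
As $r$ grows, $q_{v,r}$ does not decrease and $H(r)$ does not increase. Chebyshev's sum inequality gives $\sum_rq_{v,r}H(r)\le\frac1m\sum_rq_{v,r}\sum_rH(r)$.

Let $S^*=s(m+1)-\opt$ be the optimum of the maximization version, so that $s\le S^*\le sm$. By Eq.~\eqref{eq:prefix}, $\frac1n\sum_{v,r}q_{v,r}=S^*/s$. Now Eq.~\eqref{eq:mix} and Lemma~\ref{lem:H} yield
\[
\alg\le\opt+\eta+\frac{S^*}{sm}\Big(\frac{c_sm}{k+1}-m\eta\Big)\le\opt+\frac{c_s}{s(k+1)}\cdot S^*.
\]
This is the claimed ratio for maximization. Since $S^*\le sm$, it also gives $\alg\le\opt+c_s\cdot\rand$. \qed

\begin{lemma}\label{lem:asymp}
We have $c_s\le s^{3/2}$ for all $s$. Moreover, for a standard normal variable $Z$,
\[
\lim_{s\to\infty}\frac{c_s}{s^{3/2}}=\min_{a>0}\frac{\E\big[((a-Z)^+)^2\big]}{2a}\approx0.952.
\]
\end{lemma}
\begin{proof}
Setting $\varepsilon=a/\sqrt s$ gives $c_s/s^{3/2}=\min_{0<a\le\sqrt s}\Phi(s-a\sqrt s)/(as)$. For every integer $i\ge0$, we have $G(i)\le\frac12(s-i)(s-i+1)$. Taking the Poisson expectation gives $\Phi(s-a\sqrt s)\le\frac12(a^2+1)s$, and $a=1$ proves the first claim.

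Next, $2G(i)=((s-i)^+)^2+(s-i)^+$. The central limit theorem, together with bounded fourth moments, gives $\Phi(s-a\sqrt s)/s\to\frac12\E[((a-Z)^+)^2]$ for each $a\ge0$. These functions are monotone in $a$ and the limit is continuous, so the convergence is uniform on bounded intervals. The quantity being minimized is at least $a/2$ by Jensen's inequality, and at least $\Phi(s)/(as)=(1+o(1))/(4a)$. So the minimizers stay in a compact subset of $(0,\infty)$, and the minima converge to the stated positive limit.
\end{proof}

\subsection{The Trade-off: Proof of Theorem~\ref{thm:curve}(1)}
We return to general $w$. For fixed $\varepsilon$, let
\[
D_j(x)=\varphi\big((1-\varepsilon)(j-1)+\varepsilon x\big)-\varphi\big((1-\varepsilon)j+\varepsilon x\big)\in[0,s].
\]
By convexity of $\varphi$, this is non-increasing in both $j$ and $x$. Telescoping gives
\begin{equation}\label{eq:tele}
J(\varepsilon,t)=J(\varepsilon,0)+\sum_{j=1}^s\int_0^{t_j}D_j(x)\dd x,
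\end{equation}
so $J$ is concave in $t$.

Let $t^v_j=(r^v_j-1)k/m$, where $r^v_j$ is the $j^{\text{th}}$ smallest rank that $v$ gives to a member of $T^*$. For $x\in\big(\frac{(r-1)k}m,\frac{rk}m\big)$ we have $\nu_{t^v}(x)\le N_{v,r}$. Since $\psi\le\varphi$ and $\varphi$ is non-increasing, the sum over $r$ in Eq.~\eqref{eq:mix} is at most $\frac mkJ(\varepsilon,t^v)$. Let $\bar t$ be the average of the vectors $t^v$. Eq.~\eqref{eq:mix} holds for every $\varepsilon$, so concavity gives
\[
\alg\le s+1+\frac mk\,\inf_{0<\varepsilon\le1}J(\varepsilon,\bar t).
\]
The claim follows, because $w\cdot\bar t\le\frac km\opt\le\opt/\rand$ and $\frac mk\le(1+\frac1k)\cdot\rand$. \qed

\paragraph{The Curve for $s$-Borda.} Let $w=(1,\dots,1)$ and $\tau=\rho/s$, and suppose $\sum_jt_j\le\rho$. Concavity and Chebyshev's sum inequality give
\[
J(\varepsilon,t)-J(\varepsilon,(\tau,\dots,\tau))\le\sum_jD_j(\tau)(t_j-\tau)\le\frac1s\sum_jD_j(\tau)\sum_j(t_j-\tau)\le0.
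\]
So the constant vector is the worst case for every $\varepsilon$, and
\begin{equation}\label{eq:explicit}
F_w(\rho)=\min_{0<\varepsilon\le1}\frac{\Phi(0)-\Phi(\varepsilon\rho/s)+\Phi\big((1-\varepsilon)s+\varepsilon\rho/s\big)}\varepsilon.
\end{equation}

\section{Hardness of $s$-Borda}\label{sec:hard}
We prove Theorem~\ref{thm:curve}(2), and then deduce Theorem~\ref{thm:main}(2). An instance of \emph{$h$-ary Label Cover} consists of a regular $h$-uniform hypergraph $(U,E)$, possibly with parallel edges, and maps $\pi_{e,u}:[L]\to[R]$ for $u\in e\in E$. A labeling $\ell:U\to[L]$ \emph{strongly satisfies} $e$ if the $h$ values $\pi_{e,u}(\ell(u))$, $u\in e$, are all equal. It \emph{weakly satisfies} $e$ if some two of them are equal. We use the following standard consequence of the PCP and parallel repetition theorems.

\begin{lemma}[\cite{Feige}; see also~\cite{DMMS,BFF}]\label{lem:lc}
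For every $h\ge2$ and $\zeta>0$, there are constants $L,R$ such that it is $\np$-hard to distinguish the following cases.
\begin{itemize}
\item ``YES'': some labeling strongly satisfies every edge.
\item ``NO'': no labeling weakly satisfies more than a $\zeta$ fraction of the edges.
\end{itemize}
\end{lemma}

\subsection{The Reduction}
\paragraph{Parameters.} Write $F=F_w(\rho)$. By Eq.~\eqref{eq:tele}, $J$ is Lipschitz in $t$, uniformly in $\varepsilon$. So we can fix a rational $t$ with $\inf_\varepsilon J(\varepsilon,t)>F-\delta/2$, such that $t=0$ or $w\cdot t<\rho$. For $\varepsilon\in[0,1]$, let
\[
J_X(\varepsilon)=\int_0^X\varphi\big((1-\varepsilon)\nu_t(x)+\varepsilon x\big)\dd x.
\]
The sets $\{\varepsilon:J_X(\varepsilon)>F-\delta/2\}$ are open in $[0,1]$ and grow with $X$. They cover $[0,1]$, since $J_X(0)\ge X\varphi(s)\to\infty$. By compactness, there is an integer $X\ge\max(s,t_s)$ with
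\begin{equation}\label{eq:trunc}
J_X(\varepsilon)>F-\delta/2\qquad\text{for all }\varepsilon\in[0,1].
\end{equation}
Fix an integer $C\ge\max(2,20sX/\delta)$. Let $h=C^2X^2$ and $\zeta=1/(C^3h^2)$. Fix an integer $Q\ge C^3h$ such that every $t_jQ$ is an integer. All of these are constants.

\paragraph{Construction.} Take an instance from Lemma~\ref{lem:lc}, and let $k=|U|$ and $W=k^\alpha$. By taking disjoint copies, we may assume that $k$ is large. Each vertex $u$ \emph{owns} $L$ critical candidates $(u,a)$, $a\in[L]$, and $Q$ blocks of $W$ dummies each. Thus $m=k(L+QW)$ and $\rand=(1+o(1))QW\ge k^\alpha$.

There is one voter for each choice of
\begin{itemize}
\item an edge $e$;
\item a bijection $\sigma_b:e\to[h]$ for each $b\in[R]$; and
\item an ordering of the $hQ$ blocks owned by the vertices of $e$.
\end{itemize}
For this voter, a critical candidate $(u,a)$ with $u\in e$ has \emph{projection} $b=\pi_{e,u}(a)$ and \emph{level} $\sigma_b(u)$. She lists the $hQ$ blocks in her order. For each $j\le s$, she inserts the candidates of level $j$ directly after block number $t_jQ$, or at the top if $t_j=0$. All other candidates go at the end. Ties are broken arbitrarily. Each edge has the same constant number of voters, so the reduction is deterministic and polynomial.

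\subsection{Analysis: Proof of Theorem~\ref{thm:curve}(2)}
\paragraph{The ``YES'' Case.} Let $\ell$ strongly satisfy every edge, and elect $\{(u,\ell(u)):u\in U\}$. For any voter, the $h$ winners owned by her edge have the same projection. So exactly one of them has each level. The winner of level $j\le s$ has rank at most $t_jQW+hL$. For large $k$, we obtain
\[
\opt\le(w\cdot t)\,QW+shL\le\rho\cdot\rand+K,\qquad\text{where }K=shL.
\]

\paragraph{The ``NO'' Case.} Fix a committee $T$, and let $\varepsilon k$ be its number of dummies. Let $a_e$ and $d_e$ be the numbers of critical and dummy members of $T$ owned by the vertices of $e$. By regularity, their averages over the edges are $(1-\varepsilon)h$ and $\varepsilon h$. Call $e$ \emph{good} if $a_e+d_e\le Ch$, and no two critical members of $T$ owned by different vertices of $e$ have the same projection.

\begin{lemma}\label{lem:good}
At most a $2/C$ fraction of the edges are not good.
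\end{lemma}
\begin{proof}
By Markov's inequality, at most a $1/C$ fraction violate the first condition. Label each vertex $u$ independently by a uniform element of $\{a:(u,a)\in T\}$, or arbitrarily if this set is empty. An edge that violates only the second condition is weakly satisfied with probability at least $(Ch)^{-2}$. So the fraction of such edges is at most $\zeta(Ch)^2=1/C$.
\end{proof}

For $1\le i\le XQ$, let $P_i$ be the prefix of a voter's ranking that ends with the last dummy of her $i^{\text{th}}$ block. Its critical candidates are those of level at most $\nu_i:=\nu_t\big(\frac{i-1}Q\big)$.

\begin{lemma}\label{lem:poisson}
For a uniformly random voter of a good edge $e$,
\[
\E g(|T\cap P_i|)\ge\varphi\Big(\frac{a_e\nu_i+d_e\,i/Q}h\Big)-\frac{2s}C.
\]
\end{lemma}
\begin{proof}
Divide the members of $T$ owned by $e$ into classes: critical candidates by their projection, and dummies by their block. A critical class belongs to a single vertex, because $e$ is good. So every class lies either inside $P_i$ or outside it. A critical class lies inside with probability $\nu_i/h$. These events use different bijections $\sigma_b$, so they are independent of each other and of the block order.

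There are at most $Ch$ dummy classes. The indices of their blocks are a sample without replacement from $[hQ]$. This is within total variation distance $(Ch)^2/(hQ)\le1/C$ of a sample with replacement. So, at a cost of $s/C$, we may replace $|T\cap P_i|$ by $\sum_jn_jI_j$. Here $n_j$ are the class sizes, and $I_j$ are independent Bernoulli variables with mean $\nu_i/h$ for critical classes and $i/(hQ)$ for dummy classes.

If $I,I^{(1)},\dots,I^{(r)}$ are identically distributed and independent of a variable $Z$, convexity gives
\[
\E g\big(Z+I^{(1)}+\dots+I^{(r)}\big)\le\frac1r\sum_{l=1}^r\E g\big(Z+rI^{(l)}\big)=\E g(Z+rI).
\]
So replacing each $n_jI_j$ by the sum of $n_j$ independent copies of $I_j$ does not increase the expectation. The result is a sum of $a_e+d_e\le Ch$ independent Bernoulli variables, each with mean at most $X/h$. By Le Cam's inequality, it is within total variation distance $CX^2/h=1/C$ of a Poisson variable with the same mean. This costs another $s/C$.
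\end{proof}

Now average over all voters. Since $0\le\varphi\le s$, the edges that are not good cost at most $2s/C$, by Lemma~\ref{lem:good}. Lemma~\ref{lem:poisson} and Jensen's inequality for $\varphi$ give
\[
\E g(|T\cap P_i|)\ge\varphi\big((1-\varepsilon)\nu_i+\varepsilon i/Q\big)-\frac{4s}C
\ge Q\int_{i/Q}^{(i+1)/Q}\varphi\big((1-\varepsilon)\nu_t(x)+\varepsilon x\big)\dd x-\frac{4s}C.
\]
The $W$ prefixes that end inside a voter's $i^{\text{th}}$ block are subsets of $P_i$. By Eqs.~\eqref{eq:prefix} and~\eqref{eq:trunc},
\[
r_\V(T)\ge W\sum_{i=1}^{XQ}\E g(|T\cap P_i|)\ge QW\Big(J_X(\varepsilon)-\frac sQ-\frac{4sX}C\Big)\ge QW\Big(F-\frac{3\delta}4\Big).
\]
Hence $\opt\ge(F-\delta)\cdot\rand$ for large $k$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}(2).} Take $w=(1,\dots,1)$ and $\rho=0$, and use Eq.~\eqref{eq:cs2}. \qed

\medskip
The consequence for maximization follows directly. On an instance with $\opt\le K$, a $\big(1-\frac{c_s-2\delta}{s(k+1)}\big)$-approximation returns a committee of score at most $K+(c_s-2\delta)\cdot\rand$. For large $k$ this is below $(c_s-\delta)\cdot\rand$, so such an algorithm would separate the two cases.

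\section{Conclusion}
For every fixed non-increasing weight vector, a single convex program followed by lossless rounding is asymptotically optimal among polynomial-time algorithms, unless $\p=\np$. For $s$-Borda, the optimal additive loss is $c_s\cdot\rand=\Theta(s^{3/2})\cdot\rand$, which proves the conjecture of~\cite{MSW}.

Two questions remain. We have not found the exact constant of \g{}: for $1$-Borda with $\rand\to\infty$, it lies between $1.976$ and $1.994$. Also, our algorithm covers all $s\le k$, but our reduction treats $s$ as a constant. It would be interesting to find the threshold when $s$ grows with $k$, and in particular when it is a constant fraction of $k$.

\end{document}
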